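\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DynFO}{\ensuremath{\mathrm{DynFO}}}
\newcommand{\DynQF}{\ensuremath{\mathrm{DynQF}}}
\newcommand{\DynP}{\ensuremath{\mathrm{DynPROP}}}
\newcommand{\DynS}{\ensuremath{\mathrm{DynPROP}(\mathcal{SUCC},\mathrm{Rel})}}
\newcommand{\DynF}{\ensuremath{\mathrm{DynPROP}(\mathrm{Fun},\mathrm{Fun})}}
\newcommand{\ACC}{\ensuremath{\mathrm{ACC}}}
\newcommand{\suc}{\textsc{succ}}
\newcommand{\pre}{\textsc{pre}}
\newcommand{\mn}{\textsc{min}}
\newcommand{\st}{\mathrm{start}}
\newcommand{\en}{\mathrm{end}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\flo}{\mathrm{floor}}
\newcommand{\eff}{\mathrm{eff}}
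\newcommand{\id}{\mathrm{id}}
\newcommand{\obs}[2]{\medskip\noindent\textbf{Observation #1.} \emph{#2}\smallskip}

\title{The Quantifier-Free Dynamic Complexity of Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper takes up the questions on quantifier-free dynamic programs left open by Gelade, Marquardt and Schwentick. It is shown that every visibly pushdown language, and hence every Dyck language, can be maintained with auxiliary relations and built-in successor and predecessor functions. Some deterministic one-counter language cannot be maintained in this way, nor with arbitrary unary functions, nor with built-in addition. For \DynQF, a lower bound is proved that withstands binary auxiliary functions and arbitrary precomputation: such programs cannot maintain whether a graph has a 6-clique. For functions of unrestricted arity, \DynQF{} is separated from \DynFO{} conditionally. A one-counter language lies outside \DynQF{} unless the Orthogonal Vectors hypothesis fails, and a collapse of the two classes would give an exponential speed-up for satisfiability of circuits of small linear depth.
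\end{abstract}

\section{Introduction}

A dynamic program keeps track of a property of a string or a graph while the object changes, one symbol or edge at a time. It may store auxiliary data, which it recomputes after every change by fixed logical formulas. First-order formulas give the class \DynFO{} of Patnaik and Immerman~\cite{PI}. This class contains all context-free languages~\cite{GMS} and reachability in directed graphs~\cite{DKMSZ}. Once precomputation is allowed, no polynomial-time problem is known to lie outside it.

Lower bounds have therefore been sought for quantifier-free programs, introduced by Hesse~\cite{Hesse}. These form the class \DynP{} if they store only relations, and the class \DynQF{} if they also store functions. Gelade, Marquardt and Schwentick~\cite{GMS} proved that the languages in \DynP{} are precisely the regular ones. They placed all Dyck languages in \DynQF. They placed the Dyck language $D_1$, with one kind of brackets, in the class \DynS, whose only functions are built-in successor, predecessor and minimum. They asked three questions. Do their upper bounds extend to a whole subclass of the context-free languages? Does $D_2$ lie outside \DynS? Can \DynQF{} be separated from \DynFO, perhaps by a context-free language?

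We obtain the following results (see also Figure~\ref{fig}).
\begin{itemize}
\item All visibly pushdown languages are in \DynS. In particular $D_2$ is, so the lower bound sought in~\cite{GMS} is false. (Section~\ref{sec:vpl})
\item A deterministic one-counter language is not in \DynS. The bound survives arbitrary unary functions, or alternatively built-in addition. (Section~\ref{sec:counter})
\item If a certain one-counter language is in \DynQF, then Orthogonal Vectors has a truly subquadratic algorithm in dimension up to $\varepsilon\log^2N$. (Section~\ref{sec:counter})
\item Quantifier-free programs with binary updatable relations and functions cannot maintain the existence of a 6-clique, whatever built-in functions they have. To our knowledge this is the first lower bound for binary functions under arbitrary precomputation. (Section~\ref{sec:graphs})
\item If quantifier-free programs with polynomial-time precomputation can maintain all of \DynFO, then for some $\varepsilon>0$ satisfiability of circuits with $m$ inputs, depth $\varepsilon m$ and size $2^{\varepsilon m}$ can be decided in time $O(2^{(1-\varepsilon)m})$. (Section~\ref{sec:graphs})
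\end{itemize}

We do not obtain an unconditional separation of \DynQF{} from \DynFO{} for all arities. The third and fifth results are implications. The Orthogonal Vectors hypothesis used to be justified by the Strong Exponential Time Hypothesis~\cite{W05}, and the recently announced subexponential algorithms for 3-SAT~\cite{OpenAI,Anthropic} remove that justification. We know of no algorithm that meets the conclusion of either implication.

\begin{figure}[t]
\centering\small
\begin{tabular}{|p{4cm}|p{3.5cm}|p{4.3cm}|}
\hline
Quantifier-free programs with & maintain & do not maintain\\\hline
relations only & regular languages \cite{GMS} & other languages \cite{GMS}\\\hline
relations, \suc, \pre, \mn & visibly pushdown languages (Thm~\ref{thm:vpl}) & a deterministic one-counter language (Thm~\ref{thm:det})\\\hline
binary updatable symbols, any built-in symbols & & 6-clique (Thm~\ref{thm:clique})\\\hline
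any arity, polynomial-time precomputation & existential first-order properties \cite{GMS} & conditionally, a one-counter language (Thm~\ref{thm:ov})\\\hline
\end{tabular}
\caption{Summary of upper and lower bounds.}\label{fig}
\end{figure}

\medskip\noindent\textbf{Related work.}
Zeume and Schwentick~\cite{ZS} showed that reachability cannot be maintained without quantifiers using binary relations, or using unary functions and relations. They also proved a lower bound for all of \DynQF{} on unordered structures with isomorphism-invariant initialization. That argument applies neither to strings nor to programs with precomputation. Further bounds, based on Ramsey numbers, are due to Zeume~\cite{Z} and to Vortmeier and Zeume~\cite{VZ}. Barloy et al.~\cite{BTVZ} classify the regular languages that need only unary relations. The work needed by constant-time parallel algorithms for context-free and visibly pushdown languages is studied in~\cite{SSTVZ,SST}; those algorithms use arithmetic and concurrent writes.

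Several of our tools are borrowed. Lemma~\ref{lem:lookup} is an algorithmic form of the neighborhood lemmas of~\cite{GMS,ZS}, and parallels the simulation of owner-write PRAMs by decision trees (see~\cite{Nisan}). The counting in Theorem~\ref{thm:det} follows the bound for alternating reachability in~\cite{GMS}. Theorem~\ref{thm:clique} uses cell sampling~\cite{Siegel,PTW,Larsen}. The grouping of vectors and coordinates in Theorem~\ref{thm:ov} follows~\cite{AV,HLNV}, and the padding in Theorem~\ref{thm:sat} follows~\cite{MSVT,PI}.

\section{Definitions}

We use the framework of~\cite{GMS}. Logarithms are binary, and $]a,b]$ denotes the set of integers $\ell$ with $a<\ell\le b$.

\medskip\noindent\emph{Inputs and updates.}
All structures have a universe $\{1,\dots,n\}$ with its order $<$. In a \emph{word structure}, each position carries one letter or is empty, and the represented word is obtained by skipping the empty positions. An update writes a letter to a position or empties it. For other vocabularies, an update inserts or deletes one tuple. Initially all input relations are empty.

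\medskip\noindent\emph{Dynamic programs.}
A \emph{state} consists of the input and of auxiliary relations and functions, among them a 0-ary relation \ACC. An auxiliary symbol is either \emph{built-in}, so that its interpretation depends only on $n$, or \emph{updatable}. For each kind of update, a program has a formula for each updatable relation and a term for each updatable function. Their free variables stand for the parameters of the update and the arguments of the symbol. They are evaluated simultaneously in the old state. Terms are formed from variables, function symbols, and if-then-else with quantifier-free conditions. A program \emph{maintains} a property if, after every nonempty sequence of updates, \ACC{} holds exactly when the input has the property. We identify a language with its dynamic membership problem.

\medskip\noindent\emph{Classes.}
Programs for \DynFO{} have first-order formulas and updatable relations, which start empty. Programs for \DynP{} are in addition quantifier-free. \DynQF{} extends \DynP{} by updatable functions, which start as projections. \DynS{} extends \DynP{} by built-in relations and the built-in functions \suc, \pre{} and \mn, where $\suc(n)=n$ and $\pre(1)=\mn=1$. \DynF{} allows built-in and updatable relations and functions.

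In lower bounds, a \emph{quantifier-free program} may use all these symbols and any initial state that depends only on $n$. It has \emph{polynomial-time precomputation} if this state can be computed in time $n^{O(1)}$. This covers \DynQF. Running times refer to a word RAM.

\section{Dynamic Complexity of Visibly Pushdown Languages}\label{sec:vpl}

Let the alphabet be divided into \emph{calls}, \emph{returns} and \emph{internal letters}, of height $+1$, $-1$ and $0$. The height of a word is the sum of the heights of its letters. A deterministic \emph{visibly pushdown automaton} pushes one symbol on a call. On a return it pops one symbol or notices that the stack is empty. It inspects the stack only on returns, and it accepts by its final state. These automata accept exactly the visibly pushdown languages~\cite{AM}, which include all Dyck languages.

We first illustrate the two ideas behind our program.

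\begin{example}
Consider a word $xyz$, where $x$ consists of opening and $z$ of closing brackets. An insertion into $y$ changes the partner of every bracket of $x$ that is matched in $z$. The program therefore stores whether $x$ and $z$ fit together under \emph{every} displacement $s$. The update then only replaces $s$ by $s\pm1$, which \suc{} and \pre{} can do.

However, only the brackets of $x$ below the lowest point of $y$ are matched in $z$. No term yields the height of this point. Our relations take the endpoints of $y$ as arguments instead, and use them as a \emph{name} for this height.
\end{example}

\begin{theorem}\label{thm:vpl}
Every visibly pushdown language is in \DynS. Relations of arity 11 suffice, and no built-in relation other than $<$ is needed.
\end{theorem}

Fix an automaton with state set $Q$, where $|Q|\ge2$. We treat an empty position as an internal letter that preserves the state. A word is \emph{balanced} if it has height 0 and no prefix of negative height. A balanced word $z$ induces a map $\eff(z)$ on $Q$, independently of the stack. Let $M$ be the monoid of all maps on $Q$, with products read from left to right. For a call $c$, a return $r$ and $f\in M$, let $\langle c,f,r\rangle\in M$ be the result of reading $c$, applying $f$ to the state, and reading $r$. Then $\eff(czr)=\langle c,\eff(z),r\rangle$.

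A \emph{segment} $A$ is a word together with a starting height $\alpha=\st(A)$. Let $\omega=\en(A)$ be its final height and $\mu=\low(A)$ the least height it visits. It has a unique factorization
\[
A=(u_\alpha r_\alpha)\cdots(u_{\mu+1}r_{\mu+1})\;z\;(c_{\mu+1}v_{\mu+1})\cdots(c_\omega v_\omega)
\]
with returns $r_\ell$, calls $c_\ell$ and balanced words $u_\ell,z,v_\ell$. Indeed, $r_\ell$ must be the letter at which height $\ell-1$ is first reached, and $c_\ell$ the letter at which height $\ell-1$ is last left. We put $\flo(A)=\eff(z)$ and define the two \emph{profiles} of $A$:
\[
\down_A(\ell)=(\eff(u_\ell),r_\ell)\ \text{ on }]\mu,\alpha],\qquad
\up_A(\ell)=(c_\ell,\eff(v_\ell))\ \text{ on }]\mu,\omega].
\]
Their values lie in a fixed finite set $\Lambda$.

Let $\mathcal N$ be the direct product of three finite monoids: the maps $M\to M$ under composition, $M$, and the opposite monoid of $M$. For profiles $P,P'$, a map $\psi:\Lambda^2\to\mathcal N$, a \emph{shift} $s$ and integers $a\le b$, let
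\[
\Pi_\psi(P,P',s,a,b)=\prod_{\ell=a+1}^{b}\psi\bigl(P(\ell),P'(\ell+s)\bigr),
\]
with the factors in increasing order of $\ell$. This product is \emph{defined} if all its factors are. Since $|\mathcal N|\ge2$, the products $\Pi_\psi(P,P,0,\ell-1,\ell)$ for all $\psi$ determine $P(\ell)$.

\begin{lemma}\label{lem:concat}
Let $\en(A)=\st(B)$ and $\nu=\max(\low(A),\low(B))$. There is an element $j\in M$, determined by $\Pi_\kappa(\up_A,\down_B,0,\nu,\en(A))$ for a fixed map $\kappa$, such that the following holds.
\begin{enumerate}
\item If $\low(A)<\low(B)$, then $AB$ has the down-profile and the floor of $A$. Its up-profile agrees with $\up_A$ below $\nu$ and with $\up_B$ above $\nu$. At $\nu$ it has the value $(c,f\,j\,\flo(B))$, where $\up_A(\nu)=(c,f)$.
\item If $\low(A)>\low(B)$, then $AB$ has the up-profile and the floor of $B$. Its down-profile agrees with $\down_B$ below $\nu$ and with $\down_A$ above $\nu$. At $\nu$ it has the value $(\flo(A)\,j\,g,r)$, where $\down_B(\nu)=(g,r)$.
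\item If $\low(A)=\low(B)$, then $AB$ has the profiles $\down_A$ and $\up_B$ and the floor $\flo(A)\,j\,\flo(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega=\en(A)$. The last $\omega-\nu$ blocks of $A$ and the first $\omega-\nu$ blocks of $B$ form the balanced word
\[
Z=(c_{\nu+1}v_{\nu+1})\cdots(c_\omega v_\omega)\,(u_\omega r_\omega)\cdots(u_{\nu+1}r_{\nu+1}).
\]
Put $j=\eff(Z)$. Let the first component of $\kappa((c,f),(g,r))$ be the map $\varphi\mapsto\langle c,f\varphi g,r\rangle$. Evaluating $Z$ from the inside out shows that $j$ is the first component of the stated product, applied to $\id$.

Now concatenate the factorizations of $A$ and $B$. In case 1, $Z$ and the middle factor of $B$ extend $v_\nu$. In case 2, the middle factor of $A$ and $Z$ are prefixed to $u_\nu$. In case 3, $Z$ joins the two middle factors. Each time we obtain a factorization of the required form, which by uniqueness is that of $AB$.
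\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vpl}]
A \emph{cut} is a number $p\in\{0,\dots,n\}$. Let $H(p)$ be the height of the first $p$ positions. An \emph{interval} $I=(p,q)$, for cuts $p\le q$, stands for the segment on positions $p+1,\dots,q$ with starting height $H(p)$. A \emph{name} is a pair $(I,e)$ with an integer \emph{offset} $e$. Its \emph{value} is $\low(I)+e$. Thus $((p,p),0)$, $(I,0)$ and $((q,q),0)$ name $\st(I)$, $\low(I)$ and $\en(I)$.

The program stores the following entries.
\begin{enumerate}
\item[(a)] For any two names with values in $[-3n,3n]$, whether the first value is at most the second.
\item[(b)] For every interval $I$, the element $\flo(I)$.
\item[(c)] The product $\Pi_\psi(P,P',s,a,b)$, whenever it is defined and $a<b$. Here $P$ and $P'$ are profiles of two intervals, and $a$ and $b$ are given by names.
\end{enumerate}
All offsets and shifts in these entries have absolute value at most $4n$. We encode such an integer $e$ by a sign, a remainder $r<5$ and an element $x$ with $|e|=5(x-1)+r$. We encode a cut by an element or by one of two marks for $0$ and $n$. Everything that ranges over a finite set, including the stored value, goes into the name of a relation. An entry of type (c) then has $4+1+3+3=11$ arguments. Tuples that encode no entry may have any truth value. They will never be consulted when an entry is computed.

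For the empty word, (a) compares the two offsets, every floor is $\id$, and (c) is void. This is quantifier-free definable. The program uses these definitions in place of its relations at the first update, which it recognizes by a flag.

We specify the updates by \emph{routines}. Let $y$ be the updated position. A routine takes a bounded number of steps of the following kinds:
\begin{itemize}
\item form a constant integer, negate an integer, or add a constant to it;
\item form one of the cuts $0$, $y-1$, $y$, $n$, or test whether a cut is below $y$;
\item look up the old letter at $y$ or an old entry, or compute in a finite set.
\end{itemize}
Each step is a case distinction on atoms over \suc, \pre{} and \mn. Hence a routine unfolds into quantifier-free formulas. Note that a routine cannot add two non-constant integers.

Let $\Delta\in[-2,2]$ be the height of the new letter minus the height of the old one. The update adds $\Delta$ to $H(p)$ for $p\ge y$ and leaves the other heights unchanged. An \emph{old name} is a name evaluated in the word before the update.

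\obs{1}{A routine can turn a name for the new word, with value in $[-3n,3n]$, into an old name with the same value.}

Let the name be $((p,q),e)$. If $q<y$, we keep it. If $y\le p$, we take $((p,q),e+\Delta)$. Otherwise the new lowest height of $(p,q)$ is the smaller of the old values of $((p,y-1),0)$ and $((y,q),\Delta)$. We find the smaller one by (a) and add $e$ to its offset. This proves Observation~1 and shows how to update (a).

\medskip
Call an old name \emph{plain} if its offset is a constant. Let $A$ be a factor of the new word, placed at its actual height. A \emph{description} of $A$ consists of $\flo(A)$, plain names for $\st(A)$, $\low(A)$ and $\en(A)$, and a partition of the domain of each profile into boundedly many \emph{ranges} $]a,b]$. The endpoints of the ranges are given by plain names, and each range is of one of two kinds.
\begin{itemize}
\item A \emph{copy}: on this range the profile is $\ell\mapsto P_0(\ell-d)$, for a given profile $P_0$ of a given old interval and a given constant $d$.
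\item A \emph{single}: $b=a+1$, and the value at $b$ is given explicitly.
\end{itemize}

\obs{2}{Let $P$ and $P'$ be profiles of segments with given descriptions. Given $\psi$, $s$, and old names for $a$ and $b$, a routine can compute $\Pi_\psi(P,P',s,a,b)$ if it is defined.}

We may assume $a<b$. Then $a,b\in[-n,n]$ and $|s|\le2n$. Consider $a$, $b$, the endpoints of the ranges of $P$, and the numbers $b'-s$ for the endpoints $b'$ of the ranges of $P'$. If $(J,e)$ is the plain name of $b'$, then $(J,e-s)$ names $b'-s$. A routine can form this name because $e$ is constant. All these numbers lie in $[-3n,3n]$, so we can sort them by (a).

They cut $]a,b]$ into boundedly many nonempty pieces $]a_1,b_1]$. Each piece lies in one range of $P$, and its translate by $s$ lies in one range of $P'$. The sorted order tells us which ranges these are. If both are copies, of $P_0$ and $P_0'$ with constants $d$ and $d'$, then the product over the piece is the old entry
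\[
\Pi_\psi(P_0,P_0',\,s+d-d',\,a_1-d,\,b_1-d).
\]
Otherwise the piece consists of one height $\ell$, and $\ell$ or $\ell+s$ is the upper endpoint of a single. This endpoint has a plain name, so we can form names for both $\ell$ and $\ell+s$. Each of $P(\ell)$ and $P'(\ell+s)$ is either given explicitly or is a value of an old profile at a named height, which (c) determines. Multiplying over the pieces proves Observation~2.

\obs{3}{A routine can compute a description of any interval of the new word.}

An interval that does not contain position $y$ is an old interval raised by $d=0$ or $d=\Delta$. Its floor is an old entry, and each of its profiles is one copy.

The new letter $\sigma$ at $y$ forms a segment that starts at the unchanged height $H(y-1)$. If $\sigma$ is internal, the floor is $\eff(\sigma)$ and both profiles are empty. Otherwise the floor is $\id$, and there is just one single, with value $(\sigma,\id)$ for a call and $(\id,\sigma)$ for a return.

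An interval $(p,q)$ that contains $y$ is the concatenation of $(p,y-1)$, this letter, and $(y,q)$. It therefore suffices to pass from descriptions of adjacent segments $A,B$ to a description of $AB$, which we do twice. We compare $\low(A)$ with $\low(B)$ by (a). Observation~2 yields the element $j$ of Lemma~\ref{lem:concat} and, where needed, $\up_A(\nu)$ or $\down_B(\nu)$. By that lemma, the ranges for $AB$ arise by truncating ranges for $A$ and $B$ at $\nu-1$ or $\nu$ and adding at most one single. Both numbers have plain names. This proves Observation~3.

\medskip
Observation~3 updates (b). To update an entry of type (c), we describe its two intervals by Observation~3, translate its two names by Observation~1, and apply Observation~2.

It remains to update \ACC. Let $A$ be the new interval $(0,n)$. The automaton first reads the blocks $u_\ell r_\ell$, for decreasing $\ell$, and meets each $r_\ell$ with an empty stack. The change of state on such a block depends only on $\down_A(\ell)$. Their combined effect is thus the third component of a product $\Pi_\psi(\down_A,\down_A,0,\low(A),\st(A))$. Next the automaton applies $\flo(A)$. Finally it reads the blocks $c_\ell v_\ell$, for increasing $\ell$. Their combined effect is the second component of a product $\Pi_{\psi'}(\up_A,\up_A,0,\low(A),\en(A))$. By Observations~2 and~3, a routine computes the final state.
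\end{proof}

\begin{corollary}
All Dyck languages, in particular $D_2$, are in \DynS.
\end{corollary}

\section{Dynamic Complexity of One-Counter Languages}\label{sec:counter}

We now turn to lower bounds. They all rest on the fact that the outcome of a few updates can be predicted without carrying them out. A \emph{look-up} in a state returns the value of one relation or function on one tuple. Tests of $=$ and $<$ count as look-ups.

\begin{lemma}\label{lem:lookup}
For every quantifier-free program there are a constant $c\ge2$ and a procedure with the following properties. Given $t$ updates and access to a state $S$, it determines whether \ACC{} holds after these updates. It makes at most $c^t$ look-ups in $S$, takes time $O(c^t)$, and does not change $S$. It uses elements only as arguments of look-ups, and each such argument is an update parameter or the result of an earlier look-up.
\end{lemma}

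\begin{proof}
The input relations change according to quantifier-free formulas, so we treat them as updatable. Let $c\ge2$ bound the number of occurrences of relation and function symbols in any update formula or term. To find the value of an updatable symbol on a tuple after $i>0$ updates, we evaluate its formula or term from the inside out. Each occurrence of a symbol is handled by a recursive call for $i-1$ updates. If $i=0$ or the symbol never changes, we look it up in $S$. The recursion tree has depth at most $t$ and degree at most $c$.
\end{proof}

Let $K$ be the set of words $u\,x_0x_1\cdots x_h$ with $u\in\{a,\#\}^*$ and $x_i\in\{0,1\}$ that satisfy the following condition. If $\ell$ is the number of occurrences of $a$ in $u$ that are preceded by an odd number of $\#$, then $\ell\le h$ and $x_\ell=1$. A deterministic one-counter automaton accepts $K$: it counts up to $\ell$ on $u$ and down on the bits. It fails to be visibly pushdown only because one bit of its state decides whether an $a$ is counted.

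\begin{theorem}\label{thm:det}
No quantifier-free program maintains $K$ if
\begin{enumerate}
\item all its functions, built-in or updatable, have arity at most 1, or
\item its only functions are built-in constants, \suc, \pre, addition and subtraction, the last two either truncated to $[1,n]$ or taken modulo $n$.
\end{enumerate}
In both cases its relations may have any arity. In particular, $K$ is not in \DynS.
\end{theorem}

\begin{proof}
Suppose such a program exists. Let $k\ge2$ bound the arities of its symbols, and put $t=k+1$ and $q=c^t$. For large $m$, let $L=1+m^{t-1}$.

For each $x\in\{0,1\}^{m^t}$ we build a word structure from blocks $0,\dots,t-1$, followed by $x$. Block $i$ consists of a $\#$ and slots $0,\dots,m-1$, each of length $L$. A slot has one empty position, then $m^i$ letters $a$, and then empty positions. Slot $j$ of block $i$ begins at position $\gamma_i+jL$, where $\gamma_i=i(1+mL)+2$. Let $B_0$ be the set of these $tm$ positions, and let $S_x$ be a state reached by writing the structure.

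A \emph{query} $(y_0,\dots,y_{t-1})\in\{0,\dots,m-1\}^t$ writes $\#$ to the positions $\gamma_i+y_iL$. It leads to $\ell=\sum_iy_im^i$. Hence the answers to all queries, started from $S_x$, determine $x$.

Let $B_{j+1}$ consist of $B_j$ and all values in $S_x$ of functions on tuples over $B_j$. We claim that $|B_q|=O(m)$, with a constant that depends only on the program. In case 1, with $f$ function symbols, $|B_{j+1}|\le(f+1)|B_j|+f$. In case 2, let $G$ consist of $1$, $n$, the $\gamma_i$ and the values of the constants. By induction, each element of $B_j$ has the form
\[
zL+\sum_{\gamma\in G}z_\gamma\gamma\qquad\text{with integers }|z|\le3^jm\text{ and }|z_\gamma|\le3^j.
\]
Since $|G|$ and $q$ are bounded, the claim follows.

Number the elements of $B_q$, beginning with those of $B_0$ in their order. In terms of this numbering, record the table of every symbol on $B_q$, marking function values outside $B_q$ as unknown. The record has $O(m^k\log m)$ bits. When the procedure of Lemma~\ref{lem:lookup} answers a query, its $j$-th look-up has arguments in $B_{j-1}$ and returns a truth value or an element of $B_j$. So it can be run on the record. The record thus determines the $m^{k+1}$ bits of $x$, which is impossible for large $m$.
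\end{proof}

This counting breaks down for general binary functions. For those we use the running time in Lemma~\ref{lem:lookup}.

The \emph{Orthogonal Vectors} problem asks, given two sets of $N$ vectors in $\{0,1\}^d$, whether some vector of the first set is orthogonal to some vector of the second. The \emph{Orthogonal Vectors hypothesis} states that there is no $\varepsilon>0$ such that, for every constant $C$, the problem with $d=C\log N$ can be solved in time $O(N^{2-\varepsilon})$.

Let $K'$ consist of the words $x_0[z_1]x_1\cdots[z_t]x_t$ with $t\ge1$ and $x_i,z_i\in\{0,1\}^*$ that admit factorizations $z_i=u_i1v_i$ with $|v_i|=|u_{i+1}|$ for all $i<t$. A nondeterministic one-counter automaton accepts $K'$. It guesses the factorizations, and counts up on $v_i$ and down on $u_{i+1}$.

\begin{theorem}\label{thm:ov}
Suppose a quantifier-free program with polynomial-time precomputation maintains $K'$. Then, for some $\varepsilon>0$, Orthogonal Vectors in dimension $d\le\varepsilon\log^2N$ can be solved in time $O(N^{2-\varepsilon})$.
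\end{theorem}

\begin{proof}
Choose $k\ge1$ such that the initial state, and the effect of one update on the whole state, can be computed in time $O(n^k)$. Put
\[
\gamma=\frac1{4k+4},\qquad w=\lceil\gamma\log N\rceil,\qquad g=2^w,\qquad t=\lceil d/w\rceil.
\]
We cut all vectors into $t$ blocks of $w$ coordinates, padding with zeros. We divide the second set into $\lceil N/g\rceil$ groups of $g$ vectors, repeating a vector if necessary.

Consider a group $b_0,\dots,b_{g-1}$. For $1\le i\le t$ and $y\in\{0,1\}^w$, the \emph{row} $\rho_{i,y}\in\{0,1\}^g$ has a 1 in place $j$ if and only if block $i$ of $b_j$ is orthogonal to $y$. We write all rows in order of $i$, each between two empty positions of its own, and we reverse the rows with even $i$. This takes $n=tg(g+2)$ positions. We compute the resulting state $S$ in time $O(n^{k+1})$.

Let $a$ be a vector of the first set, with blocks $y_1,\dots,y_t$. Consider the $2t$ updates that put brackets around $\rho_{1,y_1},\dots,\rho_{t,y_t}$. If $|u_1|=j$, the length conditions force $|u_i|=j$ for odd $i$ and $|u_i|=g-1-j$ for even $i$. Because of the reversals, they select place $j$ in every row. So the new word is in $K'$ exactly if $a$ is orthogonal to some $b_j$. By Lemma~\ref{lem:lookup} we can decide this in time $O(d+c^{2t})$, and $S$ remains available for the next vector.

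Computing the states of all groups takes time $Ng^{2k+1}(\log N)^{O(1)}=O(N^{3/2})$. Let $\varepsilon=\gamma^2/(4\log c)$. Then $t\le1+(\varepsilon/\gamma)\log N$, and hence $c^{2t}=O(N^{\gamma/2})$. There are $O(N^{2-\gamma})$ pairs of a vector and a group, so the total time is $O(N^{2-\gamma/2})$. As $\varepsilon\le\gamma/2$, this proves the theorem.
\end{proof}

Every context-free language is in \DynFO~\cite{GMS}, so we obtain the following.

\begin{corollary}
Under the Orthogonal Vectors hypothesis, some context-free language is not in \DynQF, and $\DynQF\ne\DynFO$.
\end{corollary}

For arbitrary precomputation the same proof gives an algorithm with advice. The advice is the initial state, which has $O(N)$ bits.

\section{Beyond Strings}\label{sec:graphs}

\noindent\emph{Binary functions.}
On graphs, a state with binary symbols is hardly larger than the input. This allows an unconditional bound. We view a binary relation $E$ as an undirected graph by ignoring directions and loops.

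\begin{theorem}\label{thm:clique}
No quantifier-free program whose updatable relations and functions have arity at most 2 maintains whether a graph has a 6-clique. This holds with built-in relations and functions of any arity.
\end{theorem}

\begin{proof}
Suppose such a program exists. Let $r$ be large, and put $V=\{1,\dots,r\}$, $m=r^2$ and $s=\lceil\log m\rceil+2$.

\obs{1}{There are sets $\Gamma_1,\dots,\Gamma_m\subseteq V$ of size at most $s$ such that, for any $r$ distinct indices, the corresponding sets cover more than $r/2$ elements.}

Form each set by $s$ independent uniform draws. Given $r$ indices and a set $T$ of at most $r/2$ elements, all the corresponding draws fall into $T$ with probability at most $2^{-sr}$. There are at most $m^r2^r$ such choices, and $m^r2^r2^{-sr}<1$.

\medskip
For $\bar a\in\{1,\dots,m\}^d$, call $\Gamma(\bar a)=\Gamma_{a_1}\times\dots\times\Gamma_{a_d}$ the \emph{box} of $\bar a$.

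\obs{2}{The boxes of any set of at least $drm^{d-1}$ tuples cover at least $(r/2)^d$ points of $V^d$.}

For $d=1$ this is Observation~1. For $d>1$, call $a$ \emph{heavy} if at least $(d-1)rm^{d-2}$ of the tuples begin with $a$. There are at least $r$ heavy indices, since otherwise there would be fewer than $rm^{d-1}+(d-1)rm^{d-1}$ tuples. Their sets cover more than $r/2$ first coordinates. By induction, each of these extends to at least $(r/2)^{d-1}$ covered points.

\medskip
For $X\subseteq V^4$ we define a graph $G_X$ on $n=6m$ nodes. It has four parts $A_1,\dots,A_4$ that are copies of $\{1,\dots,m\}$. Two further parts $U$ and $W$ are copies of $V^2$, and we write their nodes as $(v_1,v_2)$ and $(v_3,v_4)$. The edges are as follows.
\begin{itemize}
\item For $i=1,2$, a node $a\in A_i$ is adjacent to all of $W$ and to those $(v_1,v_2)\in U$ with $v_i\in\Gamma_a$.
\item For $i=3,4$, a node $a\in A_i$ is adjacent to all of $U$ and to those $(v_3,v_4)\in W$ with $v_i\in\Gamma_a$.
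\item The nodes $(v_1,v_2)$ and $(v_3,v_4)$ are adjacent if $(v_1,v_2,v_3,v_4)\in X$.
\end{itemize}
The \emph{query} $\bar a=(a_1,\dots,a_4)$ inserts the six edges between the nodes $a_i\in A_i$. Each part remains an independent set. A 6-clique must therefore consist of $a_1,\dots,a_4$, a node of $U$ and a node of $W$. It exists if and only if $X$ meets $\Gamma(\bar a)$.

Let $S_X$ be the state reached by inserting the edges of $G_X$ in a fixed order. A \emph{cell} is an entry of the table of $E$ or of an updatable symbol. There are $N=\Theta(r^4)$ cells, each with at most $n$ possible values. The built-in symbols do not depend on $X$. By Lemma~\ref{lem:lookup}, each query is answered by reading at most $q=c^6$ cells.

A \emph{sample} is a set of $\sigma=\lfloor r^4/\log^6r\rfloor$ cells with a value for each. It \emph{refutes} a query if the procedure, run on these values, reads no other cell and rejects. It is \emph{large} if it refutes at least $4rm^3$ queries. If a sample agrees with $S_X$, then $X$ avoids the boxes of all queries that the sample refutes. For a large sample these boxes cover at least $r^4/16$ points, by Observation~2.

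Now put each point into $X$ independently with probability $1/(4s^4)$. A fixed large sample agrees with $S_X$ with probability at most $\exp(-r^4/(64s^4))$, where $s=O(\log r)$. The number of samples is at most $(Nn)^\sigma=\exp(O(r^4/\log^5r))$. Hence the probability that some large sample agrees with $S_X$ tends to 0.

On the other hand, $X$ meets any given box with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ at least half of the $m^4$ queries have a negative answer. Fix such an $X$ and choose $\sigma$ cells uniformly at random. They include all cells read by a given query with probability at least
\[
\Bigl(\frac{\sigma-q}{N}\Bigr)^q=\Omega\bigl(\log^{-6q}r\bigr).
\]
So some sample that agrees with $S_X$ refutes $\Omega(m^4/\log^{6q}r)$ queries. For large $r$ this exceeds $4rm^3=4m^4/r$. Thus some large sample agrees with $S_X$ with probability at least $1/2$, a contradiction.
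\end{proof}

Having a 6-clique is an existential first-order property. It is in \DynFO{} with no auxiliary data besides \ACC, and it is in \DynF{} by~\cite{GMS}. Theorem~\ref{thm:clique} therefore separates binary quantifier-free programs on graphs both from first-order programs and from quantifier-free programs of higher arity.

\medskip\noindent\emph{Functions of any arity.}
If the separating problem need not be context-free, a hypothesis about general circuits suffices. Hypotheses of this kind were proposed in~\cite{AHVW}. Our circuits have AND, OR and NOT gates of unbounded fan-in, and their size is the number of gates.

\begin{theorem}\label{thm:sat}
There is a problem $F\in\DynFO$ with the following property. If a quantifier-free program with polynomial-time precomputation maintains $F$, then, for some $\varepsilon>0$, satisfiability of circuits with $m$ inputs, depth at most $\varepsilon m$ and size at most $2^{\varepsilon m}$ can be decided in time $O(2^{(1-\varepsilon)m})$.
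\end{theorem}

\begin{proof}
The input is a ternary relation $E$, which we view as the sequence of directed graphs $G_i=\{(u,u')\mid E(i,u,u')\}$. We read each graph as a network of NOR gates, where an edge $(u,u')$ makes $u'$ an input of $u$. Let $v_1(u)$ be true for all $u$, and let $v_{j+1}(u)$ be true if $v_j(u')$ is false for all inputs $u'$ of $u$. If all paths have fewer than $j$ edges, then $v_j$ gives the values of the gates. The input belongs to $F$ if, for some $d\ge1$, the graphs $G_1,\dots,G_d$ are equal and nonempty, all other graphs are empty, and $v_d(1)$ is true in $G_1$.

We first show $F\in\DynFO$, using relations $A(i,j,u)$ and $\mathrm{Ok}(i,j)$. Each update makes $A(i,1,u)$ and $\mathrm{Ok}(i,1)$ true. For $j>1$, it computes $A(i,j,\cdot)$ from the old $A(i,j-1,\cdot)$ by one round of evaluation in the new $G_i$. It makes $\mathrm{Ok}(i,j)$ true if and only if $\mathrm{Ok}(i,j-1)$ was true and the update does not concern $G_i$. By induction, $\mathrm{Ok}(i,j)$ implies that $A(i,j,\cdot)$ equals $v_j$ for the current $G_i$.

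If $G_1,\dots,G_d$ are nonempty, each of them has been updated. Let $G_i$ be the one whose last update is earliest. At least $d-1$ updates have followed it, so $\mathrm{Ok}(i,d)$ holds. Membership in $F$ is thus first-order definable from the new relations.

Now suppose a quantifier-free program maintains $F$, and choose $k$ as in the proof of Theorem~\ref{thm:ov}. Let $\gamma=1/(6k+18)$ and $w=\lceil\gamma m\rceil$, and let $\varepsilon\le\gamma/4$ be fixed below. Given a circuit, form the disjunction of its $2^w$ restrictions to all assignments of the first $w$ inputs. Divide the remaining inputs into $t\le1/\gamma$ blocks of at most $w$ inputs. For each block and each assignment to it, add a \emph{selector} gate. Replace each remaining input by the disjunction of the selectors whose assignments set it to 1.

Convert the result into NOR gates, with output gate 1. Give each selector one input, a gate that has no inputs and is therefore true. A selector is then false, and deleting one edge makes it true. For large $m$ the network has $n\le2^{3\gamma m}$ gates, and all its paths have fewer than $d$ edges, for some $d\le\min(n,\,2\varepsilon m+O(1))$. We write it into $G_1,\dots,G_d$ by at most $n^3$ updates. The resulting state is computed in time $O(n^{k+3})=O(2^{m/2})$.

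An assignment to the remaining $m-w$ inputs corresponds to $t$ deletions in each of the $d$ graphs. After these deletions the input is in $F$ exactly if the assignment extends to a satisfying one. By Lemma~\ref{lem:lookup}, all assignments can be tested in time
\[
2^{m-w}c^{td}m^{O(1)}\le2^{(1-\gamma+2\varepsilon\log c/\gamma)m}\,m^{O(1)}.
\]
For $\varepsilon=\gamma^2/(4\log c)$, this is $2^{(1-\gamma/2)m}m^{O(1)}=O(2^{(1-\varepsilon)m})$.
\end{proof}

\section{Conclusion}

A successor function lets quantifier-free programs handle any number of bracket types, as long as each letter determines its own effect on the stack height. It no longer suffices when one bit of state can influence that effect. Binary auxiliary functions provably do not replace quantifiers on graphs. If functions of higher arity could replace them, we would get new algorithms for Orthogonal Vectors and for circuit satisfiability. The following questions remain.
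\begin{itemize}
\item Can Theorem~\ref{thm:clique} be extended to ternary functions? An argument through Lemma~\ref{lem:lookup} alone would need a superconstant cell-probe lower bound for polynomially many queries and polynomially superlinear space. We know of no such bound for an explicit problem; see~\cite{DGW} for related obstacles.
\item Is there an unconditional lower bound for updatable relations of any arity together with arbitrary built-in functions? Theorem~\ref{thm:det} covers addition, but its proof fails for multiplication.
\item Are all unambiguous context-free languages in \DynQF? The reduction in Theorem~\ref{thm:ov} produces words that may have many witnesses, so it does not decide this case.
\end{itemize}

\end{document}
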